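\documentclass[letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\def\Q{\mathbb Q}
\def\CP{\mathbb{CP}}
\def\HH{\mathcal H}
\def\KK{\mathcal K}
\def\HT{H_{T}}
\def\mm{\mathfrak m}
\def\nn{\mathfrak n}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title[Syzygies and homogeneous spaces]{Syzygies in the equivariant cohomology\\of homogeneous spaces}
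\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let \(T\) be a torus of rank~\(r\).
  We show that every syzygy order less than~\(r/2\), that is,
  every non-free order permitted by Poincaré duality,
  is attained by the \(T\)-equivariant cohomology
  of a compact simply connected homogeneous space.
  The syzygies can moreover be prescribed: any vector bundle on projective space
  that satisfies a vanishing condition close to the necessary one
  appears as a direct summand, and we describe the other summands.
  We also prove that the even equivariant cohomology ring
  of any connected finite \(T\)-CW complex is a retract
  of the equivariant cohomology of a homogeneous space.
  The proofs combine equivariant \(K\)-theory with linkage.
\end{abstract}

\maketitle

\section{Introduction}

We consider actions of a torus~\(T\) of rank~\(r\ge1\) and use rational coefficients,
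so that \(R=H^{*}(BT)\) is a polynomial ring in \(r\)~variables.
A compact \(T\)-manifold~\(X\) is filtered by the sets~\(X_{i}\) of points
whose orbit has dimension at most~\(i\). This filtration gives rise to the Atiyah--Bredon sequence
\begin{equation}
  \label{eq:AB}
  0 \to \HT^{*}(X) \to \HT^{*}(X_{0}) \to \HT^{*+1}(X_{1},X_{0})
  \to \dots \to \HT^{*+r}(X_{r},X_{r-1}) \to 0 .
\end{equation}
We put \(\HT^{*}(X)\) at position~\(-1\), and for~\(i\ge1\)
we write \(H^{i}(AB(X))\) for the cohomology of~\eqref{eq:AB} at position~\(i\).
Exactness at positions~\(-1\) and~\(0\) is what one needs to compute~\(\HT^{*}(X)\) by the method
of Chang--Skjelbred~\cite{ChangSkjelbred} and Goresky--Kottwitz--MacPherson~\cite{GKM}.

How much of the sequence is exact depends only on the \(R\)-module~\(\HT^{*}(X)\).
A finitely generated \(R\)-module~\(M\) is a \emph{\(k\)-th syzygy} if it fits into an exact sequence
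\(0\to M\to F_{1}\to\dots\to F_{k}\) with finitely generated free modules~\(F_{i}\).
For~\(k=1\),~\(2\) and~\(r\) this means torsion-free, reflexive and free, respectively.
The \emph{syzygy order} of a non-free module is the largest such~\(k\).

\begin{theorem}[Allday--Franz--Puppe]
  \label{thm:AFP}
  Let \(X\) be a compact connected orientable \(T\)-manifold.
  \begin{enumerate}
  \item The sequence~\eqref{eq:AB} is exact at all positions~\(i\le k-2\)
    if and only if \(\HT^{*}(X)\) is a \(k\)-th syzygy.
  \item Up to a degree shift, \(H^{i}(AB(X))\cong\Ext_{R}^{i}(\HT^{*}(X),R)\) for~\(i\ge1\).
  \item If \(\HT^{*}(X)\) is not free, then its syzygy order is less than~\(r/2\).
  \end{enumerate}
\end{theorem}

See~\cite[Thms.~1.1 and~1.2, Cor.~1.4]{AFP}.

Few compact orientable manifolds are known whose equivariant cohomology is torsion-free without being free.
Franz and Puppe~\cite{FranzPuppe} found examples of syzygy order~\(1\), see also~\cite[Sec.~6.2]{Franz:quotient}.
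Higher orders were first obtained with the big polygon spaces of Franz~\cite{Franz:big},
and Franz and Huang~\cite{FranzHuang} determined the order for each member of that family.
These manifolds were designed for the purpose, and the modules they produce are very special:
for big polygon spaces, they are kernels and cokernels of pieces of the Koszul differential
on powers of the variables.

This leaves two questions. Do higher syzygies occur for any classical family of manifolds?
And which modules can occur? In this paper we address both by means of homogeneous spaces.
By a \emph{homogeneous space} we mean a quotient~\(X=G/K\) of compact connected Lie groups,
with \(T\) acting by left translations through an embedding~\(T\hookrightarrow G\).
Such a space is a compact connected orientable manifold.

\begin{theorem}
  \label{thm:orders}
  For every~\(0\le k<r/2\) there is a simply connected homogeneous space~\(X\)
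  such that \(\HT^{*}(X)\) has syzygy order~\(k\).
\end{theorem}

In particular, all possible orders are attained by isometric actions on manifolds that are
non-negatively curved and rationally elliptic, and for~\(r\ge5\) the Chang--Skjelbred method
applies to homogeneous spaces whose equivariant cohomology is not free.
We are not aware of an earlier homogeneous example of any order~\(k\ge1\).

Theorem~\ref{thm:orders} is a special case of our main result. To state it,
let \(M^{*}=\Hom_{R}(M,R)\), and for a graded module~\(M\) with minimal free cover~\(F\to M\) set
\begin{equation}
  \label{eq:Omega-D}
  \Omega M=\ker(F\to M), \qquad DM=\coker(M^{*}\to F^{*}).
\end{equation}
We call \(M\) \emph{even} if it vanishes in odd degrees,
and a \emph{bundle} if it is locally free away from the maximal graded ideal~\(\mm\) of~\(R\).
The latter means that \(M\) defines a vector bundle on~\(\mathbb P^{r-1}_{\Q}\).

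\begin{theorem}
  \label{thm:main}
  Let \(E\) be a finitely generated even \(R\)-module that is either a bundle
  or of the form~\(\HT^{\mathrm{even}}(Z)\) for a finite \(T\)-CW complex~\(Z\).
  Assume that for some~\(k\ge1\) it is a \(k\)-th syzygy and
  \begin{equation}
    \label{eq:ext-condition}
    \Ext_{R}^{i}(E,R)=0 \qquad\text{for~\(1\le i\le k\).}
  \end{equation}
  Then there is a simply connected homogeneous space~\(X\) such that \(\HT^{*}(X)\) is a \(k\)-th syzygy
  and, up to free summands, a direct sum of degree-shifted copies of
  \begin{equation*}
    E,\qquad \Omega^{2}E,\qquad E'=D\Omega E,\qquad \Omega^{2}E',
  \end{equation*}
  each of which occurs.
\end{theorem}

For instance, \(E\) can be the \(k\)-th syzygy module of any even module of finite length, provided that~\(k<r/2\).
Some condition like~\eqref{eq:ext-condition} is unavoidable.
By Theorem~\ref{thm:AFP}, it must hold for~\(1\le i\le k-2\) whenever \(E\) is a direct summand
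of a \(k\)-th syzygy~\(\HT^{*}(X)\) with \(X\) compact and orientable.
We do not know whether this weaker condition suffices for every bundle~\(E\).
For the Atiyah--Bredon sequence, however, no gap remains.
We find exactly the positions~\(i\ge1\) at which it can fail to be exact,
and at these positions any even module of finite length can appear.

\begin{corollary}
  \label{thm:AB}
  Let \(1\le k<r/2\). Let \(P\) be the set of positive integers~\(i\) with \(k-1\le i\le r-k\),
  from which we omit \(i=k\) if~\(r=2k+1\).
  \begin{enumerate}
  \item If \(X\) is a compact connected orientable \(T\)-manifold and \(\HT^{*}(X)\) is a \(k\)-th syzygy,
    then \(H^{i}(AB(X))=0\) for all positive~\(i\notin P\).
  \item Let \(L_{i}\), \(i\in P\), be even \(R\)-modules of finite length.
    There is a simply connected homogeneous space~\(X\) such that \(\HT^{*}(X)\) is a \(k\)-th syzygy
    and each~\(L_{i}\) is, up to a degree shift, a direct summand of~\(H^{i}(AB(X))\).
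  \end{enumerate}
\end{corollary}

If one gives up control over the other summands, then homogeneous spaces are universal, even multiplicatively.

\begin{theorem}
  \label{thm:retract}
  For every connected finite \(T\)-CW complex~\(Z\) there is a homogeneous space~\(X\)
  such that the graded \(R\)-algebra~\(\HT^{\mathrm{even}}(Z)\) is a retract of~\(\HT^{*}(X)\).
\end{theorem}

The spaces we construct are large, and we obtain no bounds on their dimensions or Betti numbers.

The proofs rest on the observation that any ideal which comes from equivariant \(K\)-theory,
in the equivariant cohomology of a product of Grassmannians,
has Koszul homology of the form~\(\HT^{*}(G/K)\).
Koszul homology is hard to control in general, but it is transparent for a principal ideal.
To produce suitable principal ideals we borrow two ideas from commutative algebra.
The trivial extension of a ring satisfying Serre's condition~\((S_{2})\) by its canonical module
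is quasi-Gorenstein (Aoyama~\cite{Aoyama}),
and quasi-Gorenstein rings are linked to almost complete intersections
(Peskine--Szpiro~\cite{PeskineSzpiro}, Kunz~\cite{Kunz}).
We show that both constructions can be carried out with equivariant vector bundles.
The operations~\eqref{eq:Omega-D} go back to Auslander--Bridger~\cite{AuslanderBridger},
and our induction over bundles is modelled on the work of Horrocks~\cite{Horrocks}.

Submodules coming from \(K\)-theory are discussed in Section~\ref{sec:K}.
In Section~\ref{sec:homogeneous} we construct the homogeneous spaces and prove Theorem~\ref{thm:retract}.
Theorems~\ref{thm:main} and~\ref{thm:orders} are established in Section~\ref{sec:syzygies}
and Corollary~\ref{thm:AB} in Section~\ref{sec:AB}.
In Section~\ref{sec:nonabelian} we replace \(T\) by an arbitrary compact connected Lie group.

\section{\texorpdfstring{\(K\)}{K}-theoretic submodules}
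\label{sec:K}

All \(R\)-modules are finitely generated and graded, as are their submodules,
and \(M[d]\) is \(M\) with degrees raised by~\(d\).
A \emph{\(T\)-complex} is a finite \(T\)-CW complex.
Compact smooth \(T\)-manifolds are examples~\cite{Illman}.
For a \(T\)-complex~\(Z\) we write
\begin{equation}
  \HH(Z)=\HT^{\mathrm{even}}(Z), \qquad \KK(Z)=K_{T}^{0}(Z)\otimes\Q .
\end{equation}
The rationalized complex representation ring~\(S=\Rep(T)\otimes\Q\) is Noetherian,
and \(\KK(Z)\) is a finitely generated \(S\)-module~\cite{Segal:rep},~\cite{Segal:K}.
Let \(\nn\subset S\) be the augmentation ideal.
For an \(R\)-module~\(M\) we denote by~\(\hat M=\hat R\otimes_{R}M\) its \(\mm\)-adic completion,
which is the product of the graded pieces of~\(M\).

We use two facts from equivariant \(K\)-theory. Both hold for any compact Lie group.
The first is that every equivariant vector bundle over~\(Z\) is a direct summand
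of a trivial bundle~\(Z\times W\), where \(W\) is a representation~\cite[Prop.~2.4]{Segal:K}.
The second is that the equivariant Chern character
\begin{equation}
  \label{eq:ch}
  \ch=(\ch_{0},\ch_{1},\dots)\colon \KK(Z)\to\widehat{\HH(Z)},
\end{equation}
a natural ring homomorphism, identifies the target with the \(\nn\)-adic completion of~\(\KK(Z)\).
This is the Atiyah--Segal completion theorem~\cite[Thm.~2.1]{AtiyahSegal}, tensored with~\(\Q\)
as an isomorphism of pro-rings and combined with the Chern character
for finite approximations of the Borel construction.
In particular, \(\hat R\) is flat over~\(S\) as well as over~\(R\), we have \(\nn\hat R=\mm\hat R\), and
\begin{equation}
  \label{eq:two-lattices}
  \hat R\otimes_{S}\KK(Z)=\widehat{\HH(Z)}=\hat R\otimes_{R}\HH(Z).
\end{equation}

We say that a submodule~\(I\subset\HH(Z)\) is \emph{\(K\)-theoretic}
if there is an \(S\)-submodule \(I_{K}\subset\KK(Z)\) such that \(\hat I=\hat R\cdot\ch(I_{K})\).
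In this case there are \(\xi_{1}\),~\dots,~\(\xi_{m}\in K_{T}^{0}(Z)\)
whose Chern characters generate \(\hat I\) over~\(\hat R\).
By looking at homogeneous components, we see that for any such elements
\begin{equation}
  \label{eq:generators}
  I=\sum_{i,j}R\cdot\ch_{j}(\xi_{i}).
\end{equation}
We let \(T\) act trivially on~\(S^{2}\), so that \(\HH(Z\times S^{2})=\HH(Z)\oplus x\,\HH(Z)\).
Here \(x\) is the first Chern class of the Hopf bundle~\(\eta\), and \(x^{2}=0\).

\begin{lemma}
  \label{thm:closure}
  The following submodules are \(K\)-theoretic:
  \begin{enumerate}
  \item \label{cl:maps} images and preimages of \(K\)-theoretic submodules
    under the homomorphism induced by an equivariant map of \(T\)-complexes,
  \item \label{cl:ann} the annihilator in~\(\HH(Z)\) of a \(K\)-theoretic ideal,
  \item \label{cl:finite} any submodule of finite colength in a \(K\)-theoretic submodule,
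  \item \label{cl:shift} \(xI\subset\HH(Z\times S^{2})\) and \(I\oplus I'\subset\HH(Z\sqcup Z')\)
    if \(I\subset\HH(Z)\) and \(I'\subset\HH(Z')\) are \(K\)-theoretic.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Flat base change commutes with images and preimages.
  Together with~\eqref{eq:two-lattices}, this gives the first claim.

  If \(\xi_{1}\),~\dots,~\(\xi_{m}\) generate~\(I_{K}\), then their common annihilator
  is the kernel of an \(S\)-linear map~\(\KK(Z)\to\KK(Z)^{m}\).
  By flatness, it generates the annihilator of~\(\hat I\).
  The same argument over~\(R\) shows that the latter is the completion of~\(\ann(I)\).

  For the third claim, let \(\mm^{n}I\subset I'\subset I\), and set \(I'_{K}=I_{K}\cap\ch^{-1}(\hat I')\).
  The Chern character induces an isomorphism~\(I_{K}/\nn^{n}I_{K}\cong\hat I/\mm^{n}\hat I\).
  Hence \(I'_{K}\) contains \(\nn^{n}I_{K}\) and maps onto~\(\hat I'/\mm^{n}\hat I\), so that it generates~\(\hat I'\).

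  Finally, we have \(\ch((\eta-1)\,\xi)=x\ch(\xi)\), and the case of a disjoint union is clear.
\end{proof}

By a \emph{Grassmann product} we mean a \(T\)-manifold
\begin{equation}
  \label{eq:grassmann}
  N=\Gr_{n_{1}}(W_{1})\times\dots\times\Gr_{n_{l}}(W_{l}),
\end{equation}
where the~\(W_{i}\) are unitary representations of~\(T\) with trivial determinant.
Any representation is contained in one with trivial determinant.
Hence any finite set of equivariant vector bundles of constant rank over a \(T\)-complex
is obtained by pulling back the tautological bundles along an equivariant map to a Grassmann product.

By the Leray--Hirsch theorem, \(B=\HT^{*}(N)\) is even and free over~\(R\).
It is generated as an \(R\)-algebra by the Chern classes of the tautological bundles,
hence also by the components of their Chern characters.
The pairing~\((a,b)\mapsto\int_{N}ab\in R\) is perfect because it is so modulo~\(\mm\).
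For any ideal~\(\fa\subset B\), the resulting isomorphism~\(B\cong B^{*}\)
restricts to an isomorphism of \(B\)-modules
\begin{equation}
  \label{eq:ann-dual}
  \ann(\fa)\cong(B/\fa)^{*}
\end{equation}
of degree~\(-\dim N\).

\begin{lemma}
  \label{thm:square-zero}
  Let \(I\subset\HH(Z)\) be \(K\)-theoretic. There is an equivariant map \(g\colon Z\times S^{2}\to N\)
  to a Grassmann product such that the image of~\(g^{*}\) is \(R\cdot1+xI\).
\end{lemma}

\begin{proof}
  Choose \(\xi_{1}\),~\dots,~\(\xi_{m}\) as in~\eqref{eq:generators} and write
  \((\eta-1)\,\xi_{i}=F_{i}-V_{i}\) with an equivariant vector bundle~\(F_{i}\) over~\(Z\times S^{2}\)
  and a trivial one~\(V_{i}\). The left-hand side has rank~\(0\) everywhere,
  so \(F_{i}\) has constant rank. Let \(g\) classify the bundles~\(F_{i}\).
  The image of~\(g^{*}\) is the \(R\)-algebra generated by the elements
  \begin{equation}
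    \ch_{j}(F_{i})=\ch_{j}(V_{i})+x\ch_{j-1}(\xi_{i}), \qquad j\ge1.
  \end{equation}
  Since \(\ch_{j}(V_{i})\in R\cdot1\) and~\(x^{2}=0\), the claim follows from~\eqref{eq:generators}.
\end{proof}

\section{Homogeneous spaces}
\label{sec:homogeneous}

For a sequence~\(f=(f_{1},\dots,f_{n})\) of elements of positive degree in an evenly graded commutative algebra~\(B\),
we write
\begin{equation}
  \Kos(f;B)=B\otimes\Lambda(y_{1},\dots,y_{n}), \qquad dy_{i}=f_{i},
\end{equation}
for the Koszul complex, graded such that \(d\) has degree~\(1\).

Let \(G/K\) be a homogeneous space, and let \(p_{1}\),~\dots,~\(p_{n}\) be polynomial generators of~\(H^{*}(BG)\).
The equivariant form of Cartan's theorem is an isomorphism of graded \(R\)-algebras
\begin{equation}
  \label{eq:cartan}
  \HT^{*}(G/K)\cong H^{*}\bigl(\Kos(q;\,R\otimes H^{*}(BK))\bigr),
  \qquad q_{i}=p_{i}|_{T}\otimes1-1\otimes p_{i}|_{K}.
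\end{equation}
This is the usual model for the two-sided action of~\(T\times K\) on~\(G\), see~\cite{BelegradekKapovitch}
for free actions and \cite[Sec.~3]{CarlsonFok} for the general case.

\begin{proposition}
  \label{thm:koszul}
  Let \(N\) be a Grassmann product, and let \(J\) be a proper \(K\)-theoretic ideal in~\(B=\HT^{*}(N)\).
  There are a homogeneous space~\(X\) and a sequence~\(f\) of homogeneous generators of~\(J\) such that
  \begin{equation*}
    \HT^{*}(X)\cong H^{*}(\Kos(f;B))
  \end{equation*}
  as graded \(R\)-algebras. If \(J\) vanishes in degree~\(2\), then \(X\) can be chosen to be simply connected.
\end{proposition}

\begin{proof}
  In the notation of~\eqref{eq:grassmann} we have \(N=G_{0}/K_{0}\), where \(G_{0}=\prod_{i}SU(W_{i})\)
  and \(K_{0}\) is connected and of maximal rank.
  The torus acts through a homomorphism \(\rho\colon T\to G_{0}\). We set
  \begin{equation}
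    G_{1}=T\times G_{0}, \qquad K_{1}=T\times K_{0}, \qquad
    \iota\colon T\to G_{1},\quad t\mapsto(t,\rho(t)).
  \end{equation}
  Then \(N=G_{1}/K_{1}\), and restriction along~\(\iota\) gives maps
  \begin{equation}
    \alpha\colon\Rep(K_{1})\otimes\Q\to\KK(N), \qquad \beta\colon H^{*}(BK_{1})\to B,
  \end{equation}
  which are compatible with Chern characters.
  Thanks to the factor~\(T\) of~\(K_{1}\), they are linear over~\(S\) and~\(R\), respectively, and \(\beta\) is surjective.

  We first show that \(J\) comes from representations of~\(K_{1}\).
  The ring~\(\Rep(K_{1})\otimes\Q\) has dense image in the completion of~\(H^{*}(BK_{1})\),
  hence also in~\(\hat B\). The finitely generated \(S\)-module~\(Q=\coker\alpha\) therefore satisfies \(Q=\nn Q\).
  By Nakayama's lemma it is annihilated by some~\(s\in1+\nn\).
  As \(\ch(s)\) is a unit in~\(\hat R\), we may replace \(J_{K}\) by~\(sJ_{K}\).
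  We conclude that there are virtual representations \(\xi_{1}\),~\dots,~\(\xi_{m}\) of~\(K_{1}\)
  such that the elements~\(\beta(\ch_{j}(\xi_{i}))\) generate~\(J\).
  Each~\(\xi_{i}\) has virtual dimension~\(0\) since \(J\) is proper.

  Every representation of~\(K_{1}\) is contained in the restriction of a representation of~\(G_{1}\).
  We can therefore write \(\xi_{i}=F_{i}-V_{i}|_{K_{1}}\) with homomorphisms
  \begin{equation}
    F_{i}\colon K_{1}\to U(d_{i}), \qquad V_{i}\colon G_{1}\to U(d_{i}).
  \end{equation}
  Let \(G=G_{1}\times U(d_{1})\times\dots\times U(d_{m})\), and define embeddings of~\(K_{1}\) and~\(T\) into~\(G\) by
  \begin{equation}
    h\mapsto\bigl(h,F_{1}(h),\dots,F_{m}(h)\bigr), \qquad
    t\mapsto\bigl(\iota(t),V_{1}(\iota(t)),\dots,V_{m}(\iota(t))\bigr).
  \end{equation}
  We call the image of the first map~\(K\) and set \(X=G/K\).

  We apply \eqref{eq:cartan} to generators of~\(H^{*}(BG_{1})\) together with the universal Chern classes of the unitary factors.
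  Because \(H^{*}(BK_{1})\) is free over~\(H^{*}(BG_{1})\),
  the Koszul complex on the generators of the first kind is a resolution of
  \begin{equation}
    R\otimes_{H^{*}(BG_{1})}H^{*}(BK_{1})=B.
  \end{equation}
  The whole complex is therefore quasi-isomorphic to~\(\Kos(f;B)\), where \(f\) consists of the elements
  \begin{equation}
    f_{ij}=\beta\bigl(c_{j}(V_{i}|_{K_{1}})-c_{j}(F_{i})\bigr), \qquad 1\le i\le m,\quad 1\le j\le d_{i}.
  \end{equation}
  By Newton's identities, two bundles of the same rank have congruent Chern classes modulo an ideal
  if and only if the components of their Chern characters are congruent.
  So the~\(f_{ij}\) generate the same ideal as the~\(\beta(\ch_{j}(\xi_{i}))\), which is~\(J\).

  Now assume that \(J\) vanishes in degree~\(2\).
  Since \(G_{0}\) is semisimple, \(\beta\) is injective in this degree.
  Hence \(c_{1}(\xi_{i})=0\), and \(\det F_{i}=\det V_{i}|_{K_{1}}\) because \(K_{1}\) is connected.
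  After adding the character~\((\det V_{i})^{-1}\) to both~\(F_{i}\) and~\(V_{i}\),
  we can carry out the construction with special unitary groups instead of unitary groups.
  The simply connected group~\(G_{0}\times\prod_{i}SU(d_{i})\) then acts transitively on~\(X\)
  with stabilizer isomorphic to the connected group~\(K_{0}\). Thus \(X\) is simply connected.
\end{proof}

\begin{corollary}
  \label{thm:principal}
  Let \(N\) be a Grassmann product, and let \(0\ne e\in B=\HT^{*}(N)\) be homogeneous of degree at least~\(4\).
  If the ideal~\(eB\) is \(K\)-theoretic, then there is a simply connected homogeneous space~\(X\)
  with an isomorphism of \(R\)-modules
  \begin{equation*}
    \HT^{*}(X)\cong\bigl(\,B/eB\,\oplus\,\ann(e)[\deg e-1]\,\bigr)\otimes\Lambda,
  \end{equation*}
  where \(\Lambda\) is a finite-dimensional exterior algebra.
\end{corollary}

\begin{proof}
  Apply Proposition~\ref{thm:koszul} to~\(J=eB\).
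  For degree reasons, one of the generators is a non-zero rational multiple of~\(e\), say~\(f_{1}\).
  The others are of the form~\(f_{i}=b_{i}f_{1}\).
  Replacing \(y_{i}\) by the cocycle~\(y_{i}-b_{i}y_{1}\) for~\(i>1\), we get \(\Kos(f;B)\cong\Kos(e;B)\otimes\Lambda\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
  Choose equivariant vector bundles that generate \(\KK(Z)\) over~\(S\).
  They have constant rank since \(Z\) is connected, so they are classified by a map~\(g\colon Z\to N\) to a Grassmann product.
  By~\eqref{eq:generators}, the map \(g^{*}\colon B=\HT^{*}(N)\to\HH(Z)\) is surjective.
  Its kernel~\(J\) is proper, and it is \(K\)-theoretic by Lemma~\ref{thm:closure}\,\eqref{cl:maps}.
  Let \(X\) be as in Proposition~\ref{thm:koszul}.
  The algebra~\(H^{*}(\Kos(f;B))\) has a second grading by word length in the~\(y_{i}\).
  The part of word length~\(0\) is a retract, and it equals \(B/J\cong\HH(Z)\).
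\end{proof}

\section{Realization of syzygies}
\label{sec:syzygies}

For even modules~\(M\) and~\(M'\) we write \(M\sim M'\)
if \(M[d]\oplus F\cong M'\oplus F'\) for some even~\(d\) and even free modules~\(F\) and~\(F'\).
We call \(M\) \emph{admissible} if \(M\sim I\) for a \(K\)-theoretic submodule~\(I\subset\HH(Z)\) and some \(T\)-complex~\(Z\).
For example, \(\HH(Z)\) itself is admissible, and so are even free modules.

Any surjection from a free module is the direct sum of a minimal free cover and the zero map on a free module.
Using it in~\eqref{eq:Omega-D} instead of a minimal cover therefore changes \(\Omega M\) and~\(DM\) only by free summands.
Both operations commute with direct sums and send free modules to~\(0\).

\begin{lemma}
  \label{thm:admissible}
  Let \(M\) be admissible.
  \begin{enumerate}
  \item \label{ad:ring} There are a Grassmann product~\(N\) and a \(K\)-theoretic ideal~\(\fa\subset\HT^{*}(N)\)
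    such that \(\HT^{*}(N)/\fa\sim M\).
  \item \label{ad:syz} The module~\(\Omega M\) is admissible.
  \item \label{ad:finite} Any submodule of finite colength in~\(M\) is admissible.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let \(M[d]\oplus F\cong I\oplus F'\) with \(I\subset\HH(Z)\) \(K\)-theoretic.
  By adding a disjoint fixed point to~\(Z\), we may assume that \(R\to\HH(Z)\) is injective.
  For the map~\(g\) from Lemma~\ref{thm:square-zero}, the image of~\(g^{*}\) is then isomorphic to~\(R\oplus I[2]\sim M\).
  Its kernel~\(\fa\) is \(K\)-theoretic by Lemma~\ref{thm:closure}\,\eqref{cl:maps}, which proves the first claim.
  Since \(\HT^{*}(N)\) is free, we have \(\fa\sim\Omega M\), which proves the second.

  For large~\(n\), the module~\((I\oplus F')[2n]\) is the direct sum of~\(I[2n]\) and modules~\(R[2a]\) with~\(a\ge0\).
  By Lemma~\ref{thm:closure}\,\eqref{cl:shift} it is isomorphic to a \(K\)-theoretic submodule.
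  We may therefore assume \(F'=0\).
  If \(M'\subset M\) has finite colength, then so has \(M'[d]\oplus F\) in~\(I\),
  and Lemma~\ref{thm:closure}\,\eqref{cl:finite} applies.
\end{proof}

\begin{proposition}
  \label{thm:bundles}
  Every torsion-free even bundle is admissible.
\end{proposition}

\begin{proof}
  For such a module~\(M\), let \(c(M)\) be the largest integer~\(c\le r-1\)
  such that \(\Ext_{R}^{i}(M,R)=0\) for~\(1\le i\le c\). We use descending induction on~\(c(M)\).
  A torsion-free module has projective dimension at most~\(r-1\), so \(M\) is free if~\(c(M)=r-1\).

  Let \(c=c(M)\le r-2\). Since \(M\) is a torsion-free bundle, it has finite colength in~\(M^{**}\).
  Hence \(\Ext_{R}^{i}(M^{**}/M,R)=0\) for~\(i<r\),
  and it follows that \(\Ext_{R}^{i}(M^{**},R)=0\) for~\(1\le i\le c\).
  Dualizing a minimal free presentation \(F_{1}\to F_{0}\to M^{*}\to0\) gives an exact sequence
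  \begin{equation}
    \label{eq:cosyzygy}
    0\longrightarrow M^{**}\longrightarrow F_{0}^{*}\longrightarrow M'\longrightarrow0
  \end{equation}
  with~\(M'\subset F_{1}^{*}\). Thus \(M'\) is even and torsion-free.
  It is a bundle because \(F_{0}\to M^{*}\) splits locally away from~\(\mm\).
  The dual of the first map in~\eqref{eq:cosyzygy} is the surjection~\(F_{0}\to M^{*}=M^{***}\),
  so that \(\Ext_{R}^{1}(M',R)=0\). For~\(i\ge1\) we moreover have
  \(\Ext_{R}^{i+1}(M',R)\cong\Ext_{R}^{i}(M^{**},R)\).

  Hence \(c(M')>c\), and \(M'\) is admissible by induction.
  By Lemma~\ref{thm:admissible}, so are \(M^{**}\sim\Omega M'\) and its submodule~\(M\).
\end{proof}

The next step turns an admissible module into a principal ideal.

\begin{proposition}
  \label{thm:linkage}
  Let \(M\) be admissible and reflexive. There are a Grassmann product~\(N\)
  and a homogeneous element~\(0\ne e\in B=\HT^{*}(N)\) of degree at least~\(4\)
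  such that \(eB\) is \(K\)-theoretic and, up to free summands and degree shifts of the individual summands,
  \begin{equation*}
    B/eB\cong DM\oplus D(M^{*}), \qquad \ann(e)\cong\Omega M\oplus\Omega(M^{*}).
  \end{equation*}
\end{proposition}

\begin{proof}
  By Lemma~\ref{thm:admissible}\,\eqref{ad:ring} there are a Grassmann product~\(N_{1}\)
  and a proper \(K\)-theoretic ideal~\(\fa\) in~\(B_{1}=\HT^{*}(N_{1})\) such that \(C=B_{1}/\fa\sim M\).
  In particular, \(C\) is reflexive over~\(R\).
  The ideal~\(\fb=\ann(\fa)\) is \(K\)-theoretic by Lemma~\ref{thm:closure}\,\eqref{cl:ann},
  and it is isomorphic to a shift of~\(C^{*}\) by~\eqref{eq:ann-dual}.

  Let \(g_{2}\colon N_{1}\times S^{2}\to N_{2}\) be the map that Lemma~\ref{thm:square-zero} associates to~\(\fb\).
  We let \(T\) act trivially on~\(\CP^{2}\) and consider the map
  \begin{equation}
    g\colon N_{1}\times S^{2}\longrightarrow N=N_{1}\times N_{2}\times\CP^{2}
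  \end{equation}
  whose components are the projection, the map~\(g_{2}\) and a constant map.
  Because \(\fb\) is an ideal, the image of~\(B=\HT^{*}(N)\) under~\(g^{*}\) is the algebra~\(B_{1}\oplus x\fb\).
  Since \(\fa\fb=0\), the submodule~\(\fa\subset B_{1}\) is an ideal in this algebra.
  Hence \(\fc=(g^{*})^{-1}(\fa)\) is an ideal in~\(B\) with quotient
  \begin{equation}
    \label{eq:def-A}
    A=B/\fc=C\oplus x\fb .
  \end{equation}
  By Lemma~\ref{thm:closure}\,\eqref{cl:maps}, applied first to the projection~\(N_{1}\times S^{2}\to N_{1}\)
  and then to~\(g\), the ideal~\(\fc\) is \(K\)-theoretic. Hence so is \(\ann(\fc)\).

  Define a homogeneous functional~\(\tau\in A^{*}\) by \(\tau(a+xb)=\int_{N_{1}}b\). Then
  \begin{equation}
    \tau\bigl((a+xb)(a'+xb')\bigr)=\int_{N_{1}}ab'+\int_{N_{1}}a'b
  \end{equation}
  for~\(a\),~\(a'\in C\) and~\(b\),~\(b'\in\fb\).
  Under the identification of~\(\fb\) with~\(C^{*}\), this is the canonical symmetric form on~\(C\oplus C^{*}\).
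  It is perfect because \(C\) is reflexive. In other words, \(A^{*}\) is a free \(A\)-module with basis~\(\tau\).

  Let \(e\in B\) correspond to~\(\tau\) under the isomorphism~\(\ann(\fc)\cong A^{*}\) from~\eqref{eq:ann-dual}.
  By what we have just shown, \(e\ne0\) and
  \begin{equation}
    eB=\ann(\fc), \qquad \ann(e)=\fc .
  \end{equation}
  In particular, \(eB\) is \(K\)-theoretic.
  The generator~\(h\in H^{2}(\CP^{2})\) lies in~\(\fc\). So \(e\) is annihilated by~\(h\),
  hence divisible by~\(h^{2}\), and its degree is at least~\(4\).

  Finally, \(B\to A\) is a surjection from a free \(R\)-module. Its kernel is \(\ann(e)\),
  and its dual is the inclusion~\(eB\subset B\).
  Up to free summands and shifts we therefore have \(\ann(e)\cong\Omega A\) and~\(B/eB\cong DA\).
  The claim now follows from~\eqref{eq:def-A} since \(C\sim M\) and~\(\fb\sim M^{*}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
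  The module~\(E\) is torsion-free since~\(k\ge1\).
  It is admissible, either by Proposition~\ref{thm:bundles} or by definition.
  Then \(M=\Omega E\) is admissible by Lemma~\ref{thm:admissible}\,\eqref{ad:syz},
  and it is reflexive because it is a second syzygy.
  Proposition~\ref{thm:linkage} and Corollary~\ref{thm:principal} yield a simply connected homogeneous space~\(X\)
  such that \(\HT^{*}(X)\) is, up to free summands, a direct sum of shifted copies of
  \begin{equation}
    \label{eq:four}
    D(M^{*}),\qquad \Omega M,\qquad DM,\qquad \Omega(M^{*}),
  \end{equation}
  each of which occurs.

  We have \(\Omega M=\Omega^{2}E\) and~\(DM=E'\) by definition.
  Let \(F\to E\) be the minimal free cover.
  The map~\(F^{*}\to M^{*}\) is surjective because \(\Ext_{R}^{1}(E,R)=0\). Since \(M\) is reflexive, this gives
  \begin{equation}
    D(M^{*})\sim\coker(M^{**}\to F^{**})=\coker(M\to F)=E.
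  \end{equation}
  Next let \(\dots\to F_{1}\to F_{0}\to M\) be the minimal free resolution.
  The exact sequence \(0\to M^{*}\to F_{0}^{*}\to E'\to0\) shows \(M^{*}\sim\Omega E'\),
  hence \(\Omega(M^{*})\sim\Omega^{2}E'\).
  So the modules~\eqref{eq:four} are those listed in the theorem.

  It remains to see that they are \(k\)-th syzygies.
  By~\eqref{eq:ext-condition} we have \(\Ext_{R}^{i}(M,R)=\Ext_{R}^{i+1}(E,R)=0\) for~\(1\le i\le k-1\).
  The sequence
  \begin{equation}
    0\longrightarrow E'\longrightarrow F_{1}^{*}\longrightarrow\dots\longrightarrow F_{k}^{*}
  \end{equation}
  is therefore exact, so that \(E'\) is a \(k\)-th syzygy.
  The same holds for~\(E\) by assumption, and then also for~\(\Omega^{2}E\) and~\(\Omega^{2}E'\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
  For~\(k=0\) we let \(T\) act freely on~\(SU(r+1)\) as a maximal torus.
  For~\(1\le k<r/2\) we apply Theorem~\ref{thm:main} to the bundle~\(E=\Omega^{k}(R/\mm)\).
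  Condition~\eqref{eq:ext-condition} holds because \(\Ext_{R}^{i}(E,R)=\Ext_{R}^{k+i}(R/\mm,R)\) vanishes for~\(1\le i<r-k\).
  The module~\(E\) has depth~\(k<r\), so it is not a \((k+1)\)-st syzygy. Hence neither is~\(\HT^{*}(X)\).
\end{proof}

In this last example, the self-duality of the Koszul resolution gives \(E'\sim\Omega^{r-k-1}(R/\mm)\).
For~\(r=2k+1\), the only non-free summands that can appear in~\(\HT^{*}(X)\)
are therefore the \(k\)-th and the \((k+2)\)-nd syzygy of the residue field.
This is the same pattern as for the equilateral big polygon spaces~\cite[Sec.~5]{Franz:big}.

\section{The cohomology of the Atiyah--Bredon sequence}
\label{sec:AB}

We now show that homogeneous spaces account for all positions~\(i\ge1\) at which the sequence~\eqref{eq:AB} can fail to be exact.

\begin{proof}[Proof of Corollary~\ref{thm:AB}]
  Let \(X\) be as in the first part.
  By Theorem~\ref{thm:AFP} we have \(H^{i}(AB(X))=0\) for~\(1\le i\le k-2\).
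  The same holds for~\(i>r-k\) because a \(k\)-th syzygy has projective dimension at most~\(r-k\).

  Assume \(r=2k+1\). The filtration of~\(X\) by the sets~\(X_{i}\) leads to a spectral sequence converging to~\(\HT^{*}(X)\)
  whose second page has the columns \(H^{i}(AB(X))\) for~\(i\ge1\).
  Since \(\HT^{*}(X)\to\HT^{*}(X_{0})\) is injective, these columns vanish on the limit page.
  The differentials leaving column~\(k\) from the second page on
  end in columns~\(i\ge k+2>r-k\), which are zero.
  Those arriving in column~\(k\) start in columns~\(i\le k-2\).
  Among these only column~\(0\) can be non-zero, and it is present only if~\(k\ge2\).
  But then \eqref{eq:AB} is exact at position~\(0\),
  so that all of column~\(0\) on the second page comes from~\(\HT^{*}(X)\) and supports no differential.
  Hence \(H^{k}(AB(X))=0\).

  We turn to the second part. For an even module~\(L\) of finite length, \(L^{\vee}=\Ext_{R}^{r}(L,R)\) is again one,
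  and \(L^{\vee\vee}\cong L\). For~\(i\ge1\) and~\(j\ge0\) we therefore have
  \begin{equation}
    \label{eq:ext-syz}
    \Ext_{R}^{i}(\Omega^{j}L^{\vee},R)\cong
    \begin{cases}
      L & \text{if \(i+j=r\),} \\
      0 & \text{otherwise.}
    \end{cases}
  \end{equation}
  For~\(i\in P\) set \(j(i)=r-i\) if~\(i>k\) and \(j(i)=r-i-2\) if~\(i\le k\).
  The definition of~\(P\) ensures \(k\le j(i)\le r-k-1\) in both cases. By~\eqref{eq:ext-syz}, the bundle
  \begin{equation}
    E=\bigoplus_{i\in P}\Omega^{j(i)}L_{i}^{\vee}
  \end{equation}
  satisfies the assumptions of Theorem~\ref{thm:main}.
  Moreover, \(L_{i}\) is a direct summand of~\(\Ext_{R}^{i}(E,R)\) if~\(i>k\),
  and of~\(\Ext_{R}^{i}(\Omega^{2}E,R)\) if~\(i\le k\).
  For the space~\(X\) given by Theorem~\ref{thm:main}, a shift of~\(L_{i}\) is thus a direct summand
  of~\(\Ext_{R}^{i}(\HT^{*}(X),R)\), and Theorem~\ref{thm:AFP} completes the proof.
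\end{proof}

\section{The non-abelian case}
\label{sec:nonabelian}

Let \(\Gamma\) be a compact connected Lie group of rank~\(r\ge1\).
Then \(H^{*}(B\Gamma)\) is a polynomial ring on \(r\)~generators of even degrees,
and Franz~\cite{Franz:nonab} has extended the theory of syzygies in equivariant cohomology to \(\Gamma\)-actions.
We define homogeneous spaces, even modules and bundles as before.

\begin{theorem}
  Theorems~\ref{thm:orders}, \ref{thm:main} and~\ref{thm:retract} hold
  with~\(\Gamma\) in place of~\(T\) and \(H^{*}(B\Gamma)\) in place of~\(R\).
\end{theorem}

\begin{proof}
  In Sections~\ref{sec:K} to~\ref{sec:syzygies}, the group entered
  through the results from equivariant \(K\)-theory recalled in Section~\ref{sec:K},
  the description of the equivariant cohomology of a Grassmann product,
  Cartan's theorem~\eqref{eq:cartan} and the connectedness of~\(K_{1}\).
  All of these are available for~\(\Gamma\).
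  The algebraic arguments did not use that the generators of~\(R\) have degree~\(2\).
  The proofs therefore apply without change, except that for syzygy order~\(0\)
  we let \(\Gamma\) act freely on a special unitary group containing it.
\end{proof}

\end{document}
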